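\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eg}{\mathbf{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hB}{\widehat B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

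\begin{document}

\title[Doubly nonlinear stochastic equations with nonsmooth energies]
{Doubly nonlinear stochastic evolution equations with nonsmooth energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K55, 35R60, 49J52, 60H15}
\keywords{Doubly nonlinear stochastic equations, martingale solutions,
nonsmooth convex energies, It\^o correction, nonexistence}

\begin{abstract}
We prove the existence of analytically strong martingale solutions to doubly
nonlinear stochastic equations driven by a convex energy with compact sublevels.
The energy need not be differentiable or uniformly convex. The dissipation is a
maximal monotone operator on a reflexive Banach space, with no potential and no
prescribed growth rate. Noise and energy are linked by an It\^o correction, which
we define for every such energy and assume to be upper semicontinuous and of
controlled growth. The result contains the existence theorem of Scarpa and
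Stefanelli and applies to total variations and obstacles. We also show that
semicontinuity cannot be dropped. Among dissipations given by a bi-Lipschitz scalar
function, the growth bound alone suffices exactly for the affine ones, and even
Barenblatt's equation with Lipschitz noise may have no solution.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the absence of noise, a system with convex {\it energy} $\hB$, maximal monotone
{\it dissipation} $A$, and external force $F$ evolves according to
\begin{equation}\label{eq:det}
A(\partial_t u)+\partial\hB(u)\ni F(t,u)\,.
\end{equation}
It has been known since the work of {\sc Colli \& Visintin} \cite{CV} that no
smoothness of the energy is needed to solve \eqref{eq:det} in a Hilbert space $H$.
If $A$ is coercive and linearly bounded, it is enough that $\hB$ has compact
sublevels. This matters in practice, since constraints and total variations give
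rise to multivalued subdifferentials. For Banach spaces and more general
dissipations we refer to {\sc Colli} \cite{Colli} and {\sc Mielke, Rossi \&
Savar\'e} \cite{MRS}.

We study the {\it stochastic} counterpart of \eqref{eq:det} in the form considered
by {\sc Scarpa \& Stefanelli} \cite{SS}. The state is the sum of an absolutely
continuous process $u^d$ and of an It\^o integral against a cylindrical Wiener
process $W$, and only the rate of $u^d$ dissipates:
\begin{equation}\label{eq:main}
\begin{cases}
\d u=\partial_tu^d\,\d t+G(t,u)\,\d W\,,\qquad u(0)=u_0\,,\\
A(\partial_tu^d)+\partial\hB(u)\ni F(t,u)\,.
\end{cases}
\end{equation}
Formally, It\^o's formula gives the balance
\begin{equation}\label{eq:formal}
\frac{\d}{\d t}\E\hB(u)+\E\ip{A(\partial_tu^d)}{\partial_tu^d}
=\E\ip{F}{\partial_tu^d}+\E\gamma\,,\qquad
\gamma=\frac12\Tr\big[G^*D^2\hB(u)G\big]\,.
\end{equation}
We call $\gamma$ the {\it It\^o correction}. In \cite[Thm.~2.1]{SS}, martingale
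solutions are obtained for $A$ coercive and linearly bounded on $H$, but for smooth
energies only. There, $\hB$ is uniformly convex and twice differentiable on a space
$V\subset H$, the operator $GG^*D^2\hB(x)$ is of trace class on $H$ and depends
continuously on $x\in V$, and $F$ and $G$ satisfy Lipschitz conditions. On the other
hand, the a priori estimate from \eqref{eq:formal} uses nothing but a bound on
$\gamma$. One is led to ask whether the theorem of Colli and Visintin survives, for
all convex energies, under such a bound alone.

Our answer has two parts. First, we define $\gamma$ without any differentiability
of $\hB$, as a relaxed Gaussian average of second difference quotients. We prove
that \eqref{eq:main} has an analytically strong martingale solution whenever $\hB$
is convex with compact sublevels and $\gamma$ has controlled growth and is
{\it upper semicontinuous} on the graph of $\partial\hB$, see Theorem~\ref{thm1}.
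The coefficients $F$ and $G$ are only continuous, and $A$ acts on a reflexive Banach
space and needs neither a potential nor a growth rate. In the Hilbert setting of
\cite{SS} the solution satisfies a pathwise energy equality. Under the hypotheses
of \cite{SS} our correction is the usual trace, so that their existence theorem is a
special case, see Proposition~\ref{prop:smooth}.

Secondly, a bound on $\gamma$ alone is {\it not} enough, see Theorem~\ref{thm2}. If
$A$ is the superposition with an increasing bi-Lipschitz function $\alpha$, then
existence holds under the bound alone if and only if $\alpha$ is affine. For every
other $\alpha$ there is a counterexample with additive noise. We also give a
counterexample for the Laplacian, which meets all the assumptions of \cite{SS}
except the continuity of the trace term.

The difficulty in \eqref{eq:main} is that both $\partial_tu^d$ and
$A(\partial_tu^d)$ are obtained as weak limits. In \cite{SS} they are matched by
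means of an exact It\^o formula for $\hB$. We use two one-sided estimates instead.
The It\^o correction of each Moreau--Yosida approximation of $\hB$ is at most
$\gamma$. Conversely, the second-order increments of $\hB$ along any It\^o process
with diffusion coefficient $G$ are, on average, at least $\gamma$. Upper
semicontinuity allows us to compare the two in the limit. The comparison is made at
almost every time and needs no chain rule, which is why the growth of $A$ plays no
role.

Stochastic equations with a nonlinear function of $\partial_tu^d$ were studied
under the name of Barenblatt equations by {\sc Bauzet, Vallet}, and coauthors
\cite{BV,BGV,BLM}. After \cite{SS}, the rate-independent case was treated in
\cite{SS-rate}. {\sc Orrieri, Scarpa \& Stefanelli} \cite{OSS} considered rough
additive noise and semilinear $\partial\hB$, with a notion of solution in which the
identification of $A$ is relaxed. When $A$ is the identity, analytically strong
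solutions are due to {\sc Gess} \cite{Gess}, and a further It\^o formula for smooth
energies is in \cite{SS-EDP}. We know of no earlier existence result for
\eqref{eq:main} with nonlinear $A$ and a general multivalued $\partial\hB$.

Several of our tools are borrowed. The definition of $\gamma$ is modelled on the
second subderivative \cite[Ch.~13]{RW}, whose relation with Moreau envelopes is
studied in \cite{PR}. For convex functions of semimartingales in finite dimensions,
see \cite{Bouleau,CP}. We represent $A$ by its Fitzpatrick function \cite{Fitz}, as
in \cite{Visintin} and as suggested for \eqref{eq:main} in \cite{SS-EDP}. The
one-sided differentiation of the energy is in the spirit of curves of maximal slope
\cite{AGS}.

Section~\ref{sec:main} contains the assumptions and the statements.
Section~\ref{sec:ito} develops the It\^o calculus for $\hB$. Theorems~\ref{thm1}
and \ref{thm2} are proved in Sections~\ref{sec:proof1} and \ref{sec:proof2}, and
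Section~\ref{sec:appl} computes $\gamma$ for smooth energies and for two classes of
SPDEs.

\section{Setting and main results}
\label{sec:main}

\subsection{Setting and notation}
Let $X$ be a separable reflexive Banach space, continuously and densely embedded in
a separable Hilbert space $H$, so that $X\subset H\subset X^*$. The case $X=H$ is
allowed. We write $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$ for the three norms,
$(\cdot,\cdot)$ for the scalar product of $H$, and $\ip{\cdot}{\cdot}$ for the
duality. Operators are identified with their graphs. The Wiener process lives on a
separable Hilbert space $U$ with orthonormal basis $(e_j)_j$, and has continuous
paths in a larger Hilbert space $U_0$. The norm of the space $\cL^2(U,H)$ of
Hilbert--Schmidt operators is $\|\cdot\|_2$. We fix $T>0$ and set
$\Omega_T:=\Omega\times(0,T)$, with the measure $\P\otimes\d t$. Stopping times take
values in $[0,T]$.

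Throughout, $\hB:X\to[0,+\infty]$ is proper and convex, with sublevels compact in
$X$. Extended by $+\infty$, it is lower semicontinuous on $H$. Its subdifferential
is $B:=\partial\hB:X\to2^{X^*}$. We write
\[
(x_n,\xi_n)\to_B(x,\xi)\quad\text{if}\quad
(x_n,\xi_n)\in B\,,\quad x_n\to x\ \text{in }X\,,\quad \xi_n\wto\xi\ \text{in }X^*\,.
\]
In this case $(x,\xi)\in B$ and $\hB(x_n)\to\hB(x)$, by lower semicontinuity and the
subgradient inequality.

\subsection{The It\^o correction}
For $(x,\xi)\in B$ and $s>0$, consider the nonnegative quotient
\[
Q_s(y)=Q_s(x,\xi;y):=\frac{\hB(x+sy)-\hB(x)-s\ip{\xi}{y}}{s^2}\,,\qquad y\in X\,,
\]
extended by $+\infty$ to $H\setminus X$. Let $(\nu_j)_j$ be independent standard
Gaussian variables on an auxiliary probability space, with expectation $\Eg$. For
$\sigma\in\cL^2(U,H)$ put $Z_\sigma:=\sum_j\nu_j\sigma e_j$ and
\begin{equation}\label{eq:Gamma}
\Gamma(x,\xi;\sigma):=\inf\Big\{\liminf_{n\to\infty}\Eg\,Q_{s_n}(\zeta_n)\ :\
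s_n\searrow0\,,\ \ \Eg|\zeta_n-Z_\sigma|^2\to0\Big\}\in[0,+\infty]\,.
\end{equation}
For nonsmooth energies this quantity may depend on $\xi$. For example, let $\hB$ be
the indicator function of the unit disc in $\R^2$, $|x|=1$, and $\sigma$ a unit
tangent vector. Then $Q_s(y)\ge|\xi||y|^2/2$, with equality if $|x+sy|=1$, and hence
$\Gamma=|\xi|/2$.

\subsection{Assumptions}
\label{ssec:assumptions}
Below, $k\in L^1(0,T)$ is nonnegative, and all conditions hold for $t$ outside a
fixed null set.

\begin{itemize}\setlength\itemsep{0.8em}
\item {\bf Assumption A:} $A:X\to2^{X^*}$ is maximal monotone, and for every $R>0$
there is $C_R\ge0$ such that
\begin{equation}\label{eq:A}
R\big(\|w\|+\|v\|_*\big)\le\ip{v}{w}+C_R\qquad\forall\,(w,v)\in A\,.
\end{equation}

\item {\bf Assumption B:} $\hB:X\to[0,+\infty]$ is convex with compact sublevels,
and $\hB(u_0)<+\infty$.

\item {\bf Assumption F:} $F:[0,T]\times D(B)\to X^*$ is Borel,
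$F(t,x_n)\to F(t,x)$ in $X^*$ whenever $(x_n,\xi_n)\to_B(x,\xi)$, and
\[
\ip{F(t,x)}{w}\le\tfrac12\ip{v}{w}+k(t)\big(1+\hB(x)\big)
\qquad\forall\,x\in D(B)\,,\ (w,v)\in A\,.
\]

\item {\bf Assumption G:} $G:[0,T]\times D(B)\to\cL^2(U,H)$ is Borel,
$G(t,x_n)\to G(t,x)$ in $\cL^2(U,H)$ whenever $(x_n,\xi_n)\to_B(x,\xi)$, and for
every $R>0$ there is $k_R\in L^1(0,T)$ such that $\|G(t,x)\|_2^2\le k_R(t)$ if
$\hB(x)\le R$.

\item {\bf Assumption I1:} the It\^o correction
$\gamma(t,x,\xi):=\Gamma(x,\xi;G(t,x))$ satisfies, for some $C_\gamma\ge0$,
\[
\gamma(t,x,\xi)\le k(t)\big(1+\hB(x)\big)+C_\gamma\|\xi\|_*
\qquad\forall\,(x,\xi)\in B\,.
\]

\item {\bf Assumption I2:} $\limsup_n\gamma(t,x_n,\xi_n)\le\gamma(t,x,\xi)$ whenever
$(x_n,\xi_n)\to_B(x,\xi)$.
\end{itemize}

\medskip
Condition \eqref{eq:A} holds in particular if, for some $q\in(1,\infty)$ and $c,C>0$,
\begin{equation}\label{eq:q}
\|v\|_*\le C(1+\|w\|^{q-1})\,,\qquad \ip{v}{w}\ge c\|w\|^q-C
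\qquad\forall\,(w,v)\in A\,.
\end{equation}
In that case the growth condition in {\bf F} amounts to
$\|F(t,x)\|_*^{q'}\le k(t)(1+\hB(x))$, with a different $k$.

By \eqref{eq:A}, both $A$ and $A^{-1}$ are bounded on bounded sets and coercive,
hence onto. Taking $\|w\|\le1$ in {\bf F} therefore bounds $\|F\|_*$. Moreover,
$C_\gamma\|v\|_*\le\frac14\ip vw+C$ on $A$. After enlarging $k$, we may thus assume
that for all $(x,\xi)\in B$ and $(w,v)\in A$
\begin{align}
\label{eq:Fbound}
\|F(t,x)\|_*&\le k(t)\big(1+\hB(x)\big)\,,\\
\label{eq:coerc}
\ip{F(t,x)}{w}+\gamma(t,x,\xi)&\le\tfrac34\ip vw+k(t)\big(1+\hB(x)\big)
+C_\gamma\|v+\xi-F(t,x)\|_*\,.
\end{align}
Modifying $F$, $G$, and $k$ on a null set of times, we also assume that all the
conditions hold for every $t$.

\subsection{Main results}
From now on we write $w$ for the rate $\partial_tu^d$.

\begin{defin}\label{def:sol}
A {\it martingale solution} of \eqref{eq:main} consists of a stochastic basis with
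the usual conditions, a cylindrical Wiener process $W$ on it, a continuous adapted
$H$-valued process $u$, and progressively measurable processes $w,v,\xi$, such that
almost surely
\begin{gather*}
\sup_{[0,T]}\hB(u)<+\infty\,,\qquad \|w\|,\ \|v\|_*,\ \|\xi\|_*,\ \ip vw\in L^1(0,T)\,,\\
u(t)=u_0+\int_0^tw\,\d s+\int_0^tG(s,u)\,\d W\qquad\forall\,t\in[0,T]\,,\\
v\in A(w)\,,\qquad\xi\in B(u)\,,\qquad v+\xi=F(\cdot,u)\qquad\text{a.e.~in }(0,T)\,.
\end{gather*}
\end{defin}

The paths of $u$ are then continuous in $X$, because the topologies of $X$ and $H$
agree on the sublevels of $\hB$.

\begin{thm}[Existence of martingale solutions]\label{thm1}
Under Assumptions {\bf A}, {\bf B}, {\bf F}, {\bf G}, {\bf I1}, and {\bf I2}, problem
\eqref{eq:main} has a martingale solution with the following properties. One has
$\sup_t\E\hB(u(t))<+\infty$, the processes $\ip vw$, $\ip{F(\cdot,u)}{w}$, and
$\gamma(\cdot,u,\xi)$ belong to $L^1(\Omega_T)$, and for every stopping time $\tau$
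\begin{equation}\label{eq:ineq}
\E\hB(u(\tau))+\E\int_0^\tau\ip vw\,\d s\le\hB(u_0)
+\E\int_0^\tau\big(\ip{F(s,u)}{w}+\gamma(s,u,\xi)\big)\,\d s\,.
\end{equation}
Suppose in addition that $X=H$, that \eqref{eq:q} holds with $q=2$, and that
$\|G(t,x)\|_2^2\le C(1+\hB(x))$. Then $w,v,\xi\in L^2(\Omega_T;H)$,
$\E\sup_t\hB(u(t))<+\infty$, and almost surely, for all $t\in[0,T]$,
\begin{align}
\hB(u(t))+\int_0^t(v,w)\,\d s&=\hB(u_0)
+\int_0^t\big((F(s,u),w)+\gamma(s,u,\xi)\big)\,\d s\nonumber\\
&\quad+\int_0^t\big(\xi,G(s,u)\,\d W\big)\,.\label{eq:equality}
\end{align}
\end{thm}

The second theorem shows that {\bf I2} cannot be removed.

\begin{thm}[Nonexistence without semicontinuity]\label{thm2}
Let $X=H=L^2(0,1)$, $U=\R$, and $A(w)=\alpha\circ w$, where $\alpha:\R\to\R$ is
increasing and bi-Lipschitz.
\begin{enumerate}
\item[(i)] Problem \eqref{eq:main} has a martingale solution for all data satisfying
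{\bf B}, {\bf F}, {\bf G}, and {\bf I1} if and only if $\alpha$ is affine. If
$\alpha$ is not affine, there are such data with $G$ constant, $F$ affine, and
$\gamma$ bounded, for which no martingale solution exists for any $T>0$.
\item[(ii)] Let $\kappa\in(0,1)$, $\alpha(r)=(r+\kappa|r|)/(1-\kappa^2)$, and
$V=H^1(0,1)$. There is a Lipschitz map $G:H\to H$ with bounded range in $V$ such that
\begin{equation}\label{eq:bar}
\alpha(\partial_tu^d)-u_{xx}=\frac{\kappa}{20}\,,\qquad
\d u=\partial_tu^d\,\d t+G(u)\,\d W\,,\qquad u(0)=0\,,
\end{equation}
with homogeneous Neumann conditions, has no martingale solution for any $T>0$. Here
$\hB=\frac12\|\cdot\|_V^2$, $F(u)=u+\kappa/20$, and $\gamma\le1$.
\end{enumerate}
\end{thm}

We do not claim that {\bf I2} is necessary for each individual equation. Uniqueness
is not addressed, as it fails already for $G=0$, see \cite[Sec.~3]{OSS}.

\section{It\^o calculus for a nonsmooth energy}
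\label{sec:ito}

For $\lambda>0$ let $\hB_\lambda$, $J_\lambda$, and $B_\lambda=(I-J_\lambda)/\lambda$
be the Moreau--Yosida approximation, the resolvent, and the Yosida approximation
associated with $\hB$ {\it in the space $H$}. Recall from \cite{Brezis} that
$B_\lambda=D\hB_\lambda$ is $1/\lambda$-Lipschitz, that $B_\lambda y\in B(J_\lambda y)$,
that $\hB_\lambda\nearrow\hB$ as $\lambda\searrow0$, and that
\begin{equation}\label{eq:moreau}
\hB_\lambda(y)=\hB(J_\lambda y)+\tfrac\lambda2|B_\lambda y|^2\,.
\end{equation}
We regularize $Q_s$ in the same way, and set
\[
Q_{s,\lambda}(z):=\inf_{y\in H}\Big\{Q_s(y)+\frac{|z-y|^2}{2\lambda}\Big\}\,,\qquad
\Gamma_\lambda(x,\xi;\sigma):=\liminf_{s\searrow0}\Eg\,Q_{s,\lambda}(x,\xi;Z_\sigma)\,.
\]

\begin{lem}\label{lem:Gamma}
The following properties hold.
\begin{enumerate}
\item[(i)] $0\le Q_{s,\lambda}(z)\le|z|^2/(2\lambda)$, and $Q_{s,\lambda}^{1/2}$ is
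$(2\lambda)^{-1/2}$-Lipschitz. In particular,
\[
|\Gamma_\lambda(x,\xi;\sigma)-\Gamma_\lambda(x,\xi;\sigma')|
\le\tfrac1{2\lambda}\big(\|\sigma\|_2+\|\sigma'\|_2\big)\|\sigma-\sigma'\|_2\,.
\]
\item[(ii)] $\Gamma_\lambda\nearrow\Gamma$ as $\lambda\searrow0$. The function $\Gamma$
is Borel, independent of the basis $(e_j)_j$, and concave in $\xi\in B(x)$.
\item[(iii)] For all $y,z\in H$,
\[
\hB_\lambda(y+sz)-\hB_\lambda(y)-s(B_\lambda y,z)=s^2Q_{s,\lambda}(J_\lambda y,B_\lambda y;z)\,.
\]
\item[(iv)] Let $Q_0(z):=\liminf_{s\searrow0,\,|y-z|\to0}Q_s(y)$ and
$\zeta^N:=\sum_{j\le N}\nu_j\one_{\{|\nu_j|\le N\}}\sigma e_j$. Then
\begin{equation}\label{eq:twosided}
\Eg\,Q_0(Z_\sigma)\le\Gamma(x,\xi;\sigma)\le
\liminf_{N\to\infty}\,\liminf_{s\searrow0}\Eg\,Q_s(\zeta^N)\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $y=0$ for the upper bound. The function $Q_{s,\lambda}^{1/2}$ is an infimum of
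functions $z\mapsto(c+|z-y|^2/2\lambda)^{1/2}$ with $c\ge0$, all of which have the
stated Lipschitz constant.

(ii) We have $Q_{s,\lambda}(z)=s^{-2}Q_{1,\lambda}(sz)$, which is continuous in $s$, and
\[
Q_{1,\lambda}(z)=\inf_{y}\Big\{\hB(y)-\hB(x)-\ip{\xi}{y-x}+\frac{|x+z-y|^2}{2\lambda}\Big\}\,.
\]
Here $(y,\hB(y))$ may be restricted to a countable dense subset of the graph of $\hB$
in $X\times\R$. Hence $Q_{s,\lambda}$ and $\Gamma_\lambda$ are Borel in all variables
and concave in $\xi$, and $\Gamma_\lambda$ depends on $Z_\sigma$ only through its law.
It remains to show that $a:=\sup_\lambda\Gamma_\lambda$ equals $\Gamma$. The inequality
$Q_{s,\lambda}(Z_\sigma)\le Q_s(\zeta)+|Z_\sigma-\zeta|^2/2\lambda$ gives $a\le\Gamma$.
If $a<+\infty$, choose $s_n\searrow0$ with $\Eg Q_{s_n,1/n}(Z_\sigma)\le a+1/n$, and a
countably valued $\zeta_n$ that realizes $Q_{s_n,1/n}(Z_\sigma)$ up to $1/n$. Then
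$\Eg Q_{s_n}(\zeta_n)+\frac n2\Eg|Z_\sigma-\zeta_n|^2\le a+2/n$, so $\Gamma\le a$.

(iii) With $x=J_\lambda y$ and $\xi=B_\lambda y$, write
\[
\hB_\lambda(y+sz)=\inf_{y'}\Big\{\hB(x+sy')+\frac{|\lambda\xi+s(z-y')|^2}{2\lambda}\Big\}\,,
\]
expand the square, and use \eqref{eq:moreau}.

(iv) The first inequality is Fatou's lemma along almost surely convergent
subsequences. The second follows by a diagonal choice in \eqref{eq:Gamma}, since
$\zeta^N\to Z_\sigma$ in mean square.
\end{proof}

In the rest of this section $u$ is an It\^o process in $H$, that is,
$\d u=b\,\d t+\sigma\,\d W$, where $u(0)$ is deterministic and $b,\sigma$ are
progressively measurable with $|b|+\|\sigma\|_2^2\in L^1(0,T)$ almost surely. We write
$\Delta_hu(t):=u(t+h)-u(t)$.

\begin{lem}[It\^o formula for $\hB_\lambda$]\label{lem:ito}
The process
\[
K_\lambda(t):=\hB_\lambda(u(t))-\hB_\lambda(u(0))-\int_0^t(B_\lambda u,\d u)
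\]
is nondecreasing. If $b$ and $\sigma$ are bounded, then
$K_\lambda(t)=\int_0^t\Gamma_\lambda(J_\lambda u,B_\lambda u;\sigma)\,\d s$.
\end{lem}

\begin{proof}
The integrand $B_\lambda u$ is continuous. Thus $K_\lambda(t)-K_\lambda(s)$ is the limit
in probability, along partitions $(t_i)$ of $[s,t]$, of the sums of
\[
\hB_\lambda(u(t_{i+1}))-\hB_\lambda(u(t_i))-\big(B_\lambda u(t_i),u(t_{i+1})-u(t_i)\big)\,.
\]
Each term lies between $0$ and $|u(t_{i+1})-u(t_i)|^2/2\lambda$, whence
$0\le K_\lambda(t)-K_\lambda(s)\le\frac1{2\lambda}\int_s^t\|\sigma\|_2^2$.

Let $b$ and $\sigma$ be bounded. Then $K_\lambda$ has a bounded progressively
measurable derivative $\dot K_\lambda$. By Fubini's theorem, almost every $t$ is almost
surely a Lebesgue point of $\dot K_\lambda$ and of $\sigma$. Fix such a $t$, let $\E_t$ be
the conditional expectation given $\cF_t$, and let $h\searrow0$ along the rationals.
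Conditional dominated convergence gives, almost surely,
\begin{equation}\label{eq:leb}
\tfrac1h\E_t\Delta_hK_\lambda(t)\to\dot K_\lambda(t)\,,\qquad
\tfrac1h\E_t|\Delta_hu(t)-\sigma(t)\Delta_hW(t)|^2\to0\,.
\end{equation}
Take $Q_{s,\lambda}$ at the point $(J_\lambda u(t),B_\lambda u(t))$. By
Lemma~\ref{lem:Gamma}(iii),
\[
\tfrac1h\E_t\Delta_hK_\lambda(t)=\E_tQ_{\sqrt h,\lambda}\big(h^{-1/2}\Delta_hu(t)\big)
-\tfrac1h\E_t\int_t^{t+h}\big(B_\lambda u(s)-B_\lambda u(t),b(s)\big)\,\d s\,.
\]
The last term is $O(\sqrt h)$. By Lemma~\ref{lem:Gamma}(i) and \eqref{eq:leb}, the first
term on the right is $\Eg Q_{\sqrt h,\lambda}(Z_{\sigma(t)})+o(1)$. Therefore
$\Eg Q_{\sqrt h,\lambda}(Z_{\sigma(t)})\to\dot K_\lambda(t)$ along the rationals, and by
continuity along the reals. The limit is $\Gamma_\lambda$ by definition.
\end{proof}

Since $\Gamma_\lambda\le\Gamma$, this lemma bounds the correction of $\hB_\lambda$ from
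above. We now bound the correction of $\hB$ from below. Let $\xi$ be an $X^*$-valued
progressively measurable process with $\xi\in B(u)$ a.e.~in $\Omega_T$. For $t<T-h$ put
\begin{equation}\label{eq:rho}
\rho_h(t):=Q_{\sqrt h}\big(u(t),\xi(t);h^{-1/2}\Delta_hu(t)\big)
=\frac{\Delta_h\hB(u)(t)-\ip{\xi(t)}{\Delta_hu(t)}}{h}\,,
\end{equation}
and let $\rho_h(t):=0$ otherwise.

\begin{lem}\label{lem:lower}
Let $\theta_h:\Omega_T\to[0,1]$ be measurable, not necessarily adapted, and let
$\theta_h\to\theta$ in measure as $h\searrow0$. Then
\[
\liminf_{h\searrow0}\E\int_0^T\theta_h\rho_h\,\d t\ge\E\int_0^T\theta\,\Gamma(u,\xi;\sigma)\,\d t\,.
\]
\end{lem}

\begin{proof}
Fix $\lambda,m>0$. Set $p_h(t,z):=\min\{Q_{\sqrt h,\lambda}(u(t),\xi(t);z),m\}$ for
$t<T-h$, and $p_h:=0$ otherwise. These functions are bounded and Lipschitz in $z$,
uniformly in $(h,\omega,t)$, and $\rho_h\ge p_h(\cdot,h^{-1/2}\Delta_hu)$. Moreover,
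\[
h^{-1/2}\big(\Delta_hu-\sigma\Delta_hW\big)\to0\qquad\text{in measure on }\Omega_T\,.
\]
For the drift this is Lebesgue's differentiation theorem. For the stochastic integral
it follows, after localization, from It\^o's isometry and the continuity of
translations in $L^2$. Hence we may replace $\Delta_hu$ by $\sigma\Delta_hW$ inside
$p_h$, with an error vanishing in $L^1(\Omega_T)$.

Let $\bar p_h(t):=\Eg\,p_h(t,Z_{\sigma(t)})$ and
$\pi_h:=p_h(\cdot,h^{-1/2}\sigma\Delta_hW)-\bar p_h$. The variable $\pi_h(t)$ is bounded
by $m$, is $\cF_{t+h}$-measurable, and has zero mean given $\cF_t$. Thus $\pi_h(t)$ and
$\pi_h(t')$ are orthogonal if $|t-t'|>h$, and $\E|\int_I\pi_h\,\d t|^2\le2Tm^2h$ for every
interval $I$. It follows that $\pi_h\wto0$ in $L^2(\Omega_T)$. By Fatou's lemma,
\[
\liminf_{h\searrow0}\E\int_0^T\theta_h\rho_h\,\d t
\ge\E\int_0^T\theta\,\liminf_{h\searrow0}\bar p_h\,\d t\,.
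\]
Finally, Lemma~\ref{lem:Gamma}(i) gives
$\liminf_h\bar p_h\ge\big[\Gamma_\lambda(u,\xi;\sigma)-\Eg(|Z_\sigma|^2/2\lambda-m)^+\big]^+$.
We conclude by monotone convergence as $m\to\infty$ and then $\lambda\searrow0$.
\end{proof}

In a Hilbert space, the lower bound can be integrated along the paths.

\begin{prop}[It\^o inequality for $\hB$]\label{prop:ito}
Let $X=H$. Suppose that almost surely $b,\xi\in L^2(0,T;H)$, and that $\|\sigma\|_2$ and
$\hB(u)$ are almost surely bounded on $[0,T]$. Then almost surely
$\Gamma(u,\xi;\sigma)\in L^1(0,T)$, and
\[
\Lambda(t):=\hB(u(t))-\hB(u(0))-\int_0^t(\xi,\d u)-\int_0^t\Gamma(u,\xi;\sigma)\,\d s
\]
is nondecreasing on $[0,T]$.
\end{prop}

\begin{proof}
Set $\Lambda_0:=\hB(u)-\int_0^\cdot(\xi,\d u)$, and take $\varphi\in C^1_c(0,T)$ with
$0\le\varphi\le1$. For small $h$, the stochastic Fubini theorem yields
\[
\int_0^T\varphi\rho_h\,\d t=\int_0^T\frac{\varphi(t-h)-\varphi(t)}{h}\hB(u(t))\,\d t
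-\int_0^T(\xi_h,\d u)\,,\qquad\xi_h(t):=\frac1h\int_{t-h}^t\varphi\xi\,\d s\,.
\]
Since $\xi_h\to\varphi\xi$ in $L^2(0,T;H)$ almost surely, this converges in probability
to $-\int\varphi'\Lambda_0$. Along a sequence, the convergence is uniform, with a
bounded limit, on events of probability arbitrarily close to one. Applying
Lemma~\ref{lem:lower} with $\theta_h=\varphi\one_{\Omega'}$, for all measurable subsets
$\Omega'$ of these events, we get
$-\int\varphi'\Lambda_0\ge\int\varphi\,\Gamma(u,\xi;\sigma)$ almost surely. Let $\varphi$
run through a countable dense family. As $\Lambda_0$ has bounded paths, we deduce that
$\Gamma(u,\xi;\sigma)\in L^1(0,T)$ and $\Lambda'\ge0$ in the sense of distributions.

It remains to exclude exceptional times. Almost everywhere, $|B_\lambda u|\le|\xi|$ and
$B_\lambda u$ converges to the element $B^\circ u$ of minimal norm in $B(u)$
\cite[Prop.~2.6]{Brezis}. Letting $\lambda\searrow0$ in the first assertion of
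Lemma~\ref{lem:ito}, we see that $\hB(u)-\int_0^\cdot(B^\circ u,\d u)$ is nondecreasing on
$[0,T]$. It differs from $\Lambda$ by a continuous process, so
$\Lambda(t-)\le\Lambda(t)\le\Lambda(t+)$ for every $t$. Together with $\Lambda'\ge0$, this
proves the claim.
\end{proof}

\section{Existence of martingale solutions}
\label{sec:proof1}

In this section we prove Theorem~\ref{thm1}. The letter $M$ denotes constants
independent of the approximation index $n$. Assumption {\bf I2} is first used in
Subsection~\ref{ssec:A}.

\subsection{Approximation}
We work on $\Omega=C^0([0,T];U_0)$ with the Wiener measure. The operator $A^{-1}$ has
nonempty closed values, and $A$ maps closed balls onto closed sets. By the
Kuratowski--Ryll-Nardzewski theorem, $A^{-1}$ has a Borel selection $S:X^*\to X$.

Fix $n\in\mathbb N$ and put $\lambda:=n^{-2}$. Choose a Borel set $T_n\subset[0,T]$ of
measure at least $T-1/n$ on which $k+k_n$ is bounded. Given a step $\delta>0$, let
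$\bar t:=\delta\lfloor t/\delta\rfloor$. We define $u_n$ by the explicit scheme
\begin{equation}\label{eq:scheme}
u_n(t)=u_0+\int_0^tb_n\,\d s+\int_0^t\sigma_n\,\d W\,,
\end{equation}
where $x_n:=J_\lambda u_n$, $\xi_n:=B_\lambda u_n$, $\cE_n:=1+\hB_\lambda(u_n)$, and
\begin{align*}
v_n(t)&:=\chi_n(t)\big(F(t,x_n(\bar t))-\xi_n(\bar t)\big)\,,&
w_n(t)&:=\chi_n(t)S(v_n(t))\,,\\
\sigma_n(t)&:=\chi_n(t)G(t,x_n(\bar t))\,,&
b_n(t)&:=w_n(t)-\tfrac1n\chi_n(t)\xi_n(\bar t)\,.
\end{align*}
Here $\chi_n(t):=1$ if $t\in T_n$ and $\max_{[0,t]}\cE_n<n$, and $\chi_n(t):=0$ otherwise.
Thus $u_n$ is built step by step and is stopped when $\cE_n$ reaches $n$. The small drift
$-\xi_n/n$ will make the last term in \eqref{eq:moreau} vanish in the limit.

If $\chi_n(t)=1$, then by \eqref{eq:moreau} the points $x_n(s)$, $s\le t$, lie in the set
of all $x$ with $\hB(x)\le n$ that have a subgradient $\xi\in H$ with
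$|\xi|^2\le2n/\lambda$. This set is compact in $X$. By {\bf F} and {\bf G}, the maps
$F(t,\cdot)$ and $G(t,\cdot)$ are continuous on it, hence uniformly continuous for the
norm of $H$. All the coefficients are bounded independently of $\delta$, so
$\E|u_n(t)-u_n(\bar t)|^2=O(\delta)$. By dominated convergence, the residual
\[
\eta_n:=\chi_n\Big(\|v_n+\xi_n-F(\cdot,x_n)\|_*+\|\sigma_n-G(\cdot,x_n)\|_2
+\big|b_n-w_n+\tfrac1n\xi_n\big|\Big)
\]
tends to zero in $L^1(\Omega_T)$ as $\delta\searrow0$. By Lemma~\ref{lem:ito} the drift of
$\cE_n$ is $(\xi_n,b_n)+\Gamma_\lambda(x_n,\xi_n;\sigma_n)$. By
Lemma~\ref{lem:Gamma}(i)--(ii), it is at most
\begin{equation}\label{eq:drift}
\chi_n\Big(\ip{F(\cdot,x_n)-v_n}{w_n}-\tfrac1n|\xi_n|^2+\gamma(\cdot,x_n,\xi_n)\Big)+M_n\eta_n\,,
\end{equation}
where $M_n\ge1$ does not depend on $\delta$. We now fix $\delta$ so that
$M_n\E\int_0^T\eta_n\,\d t\le2^{-n}$.

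\subsection{Uniform estimates}
Let $\mu(t):=\exp(-\int_0^tk)$, with $k:=0$ after time $T$, and
\[
r_n:=\mu\Big(\ip{v_n-F(\cdot,x_n)}{w_n}-\chi_n\gamma(\cdot,x_n,\xi_n)+k\cE_n+C_\gamma\eta_n\Big)\,.
\]
We have $(w_n,v_n)\in A$ where $\chi_n=1$, and $(w_n,v_n)=0$ elsewhere. Hence
\eqref{eq:coerc} and \eqref{eq:A} give
\begin{equation}\label{eq:rn}
r_n\ge\tfrac14\mu\ip{v_n}{w_n}\ge-M\,.
\end{equation}
Let $\tau\ge s$ be a stopping time, and let $\theta$ be $\cF_s$-measurable with values in
$[0,1]$. From \eqref{eq:drift} we obtain
\begin{equation}\label{eq:en}
\E\,\theta\Big[(\mu\cE_n)(\tau)+\int_s^\tau\Big(r_n+\frac\mu n\chi_n|\xi_n|^2\Big)\d t\Big]
\le\E\,\theta\,(\mu\cE_n)(s)+M2^{-n}\,.
\end{equation}
Take $s=0$ and $\theta=1$, with $\tau$ equal to $T$ or to the first time at which
$\cE_n\ge R$. Since $\cE_n(0)\le1+\hB(u_0)$, we find
\begin{equation}\label{eq:est}
\E\int_0^T\Big(|r_n|+|\ip{v_n}{w_n}|+\frac1n\chi_n|\xi_n|^2\Big)\d t\le M\,,\qquad
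\P\Big(\max_{[0,T]}\cE_n\ge R\Big)\le\frac MR\,.
\end{equation}
In particular $b_n-w_n\to0$ in $L^1(\Omega_T;H)$. Using \eqref{eq:moreau} and
$\lambda=n^{-2}$, we also get
\begin{equation}\label{eq:meas}
\chi_n\to1\,,\qquad|u_n-x_n|\to0\,,\qquad\cE_n-1-\hB(x_n)\to0
\qquad\text{in measure on }\Omega_T\,.
\end{equation}
By \eqref{eq:A} and \eqref{eq:est}, the sequence $z_n:=(w_n,v_n)$ is bounded and
uniformly integrable in $L^1(\Omega_T;X\times X^*)$. It is thus relatively weakly compact
there, because $X$ is reflexive. On $\{\chi_n=1\}$ we have
$\|\xi_n\|_*\le\|v_n\|_*+k\cE_n+\eta_n$ by \eqref{eq:Fbound}, so
\begin{equation}\label{eq:bdmeas}
\lim_{R\to\infty}\limsup_{n\to\infty}\,(\P\otimes\d t)\big\{\hB(x_n)+\|\xi_n\|_*>R\big\}=0\,.
\end{equation}

Next we check that $(u_n)_n$ is tight in $C^0([0,T];H)$. On $\{\max\cE_n\le R\}$, the path
of $u_n$ stays within distance $\sqrt{2R}/n$ of the compact set $\{\hB\le R\}$. It is
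therefore enough to control its modulus of continuity in probability. For the drift,
\eqref{eq:A} gives, for every $R$,
\begin{equation}\label{eq:modulus}
\int_s^t\big(\|w_n\|+\|v_n\|_*\big)\le\frac1R\int_0^T|\ip{v_n}{w_n}|+\frac{C_R}{R}(t-s)\,.
\end{equation}
The stochastic integral, stopped when $\cE_n$ reaches $R$, has increments whose fourth
moments are at most $M(\int_s^tk_R)^2$. Kolmogorov's criterion applies to it after the
time change $t\mapsto t+\int_0^tk_R$. This proves tightness.

\subsection{Passage to the limit}
\label{ssec:limit}
Let $(z_j^*)_j$ be dense in the dual of $X\times X^*$, and set
$a_n:=(\int_0^\cdot\ip{z_j^*}{z_n}\,\d s)_j$. By \eqref{eq:modulus}, the triples
$\mathbf y_n:=(u_n,a_n,W)$ are tight in $C^0([0,T];H\times\R^{\mathbb N}\times U_0)$. By
Skorokhod's theorem, a subsequence has copies on a new probability space which converge
almost surely to some $\mathbf y=(u,a,W)$. Let $W_n$ be the last component of the $n$-th
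copy. All objects with index $n$ are functions of the Wiener path, so we transfer them to
the new space by composing with $W_n$. We keep the notation, and all the relations above
remain true with $W_n$ in place of $W$. Subsequences are not relabelled.

Let $\cF_t^0:=\sigma(\mathbf y|_{[0,t]})$, and let $(\cF_t)_t$ be the usual augmentation.
The increments of $W_n$ after time $t$ are independent of $\mathbf y_n|_{[0,t]}$. This
property passes to the limit, so $W$ is an $(\cF_t)_t$-cylindrical Wiener process. We may
assume that
\[
(w_n,v_n)\wto(w,v)\qquad\text{in }L^1(\Omega_T;X\times X^*)\,.
\]
The components of the adapted process $a$ are then the primitives of
$\ip{z_j^*}{(w,v)}$. Hence $(w,v)$ has a progressively measurable version.

Set $\cE:=1+\hB(u)$. The functions $\hB_\lambda$ are continuous and increase to $\hB$, so
\begin{equation}\label{eq:lscE}
\cE(t)\le\liminf_n\cE_n(t)\qquad\forall\,t\in[0,T]\,,\quad\P\text{-a.s.}
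\end{equation}
By \eqref{eq:est}, it follows that $\sup_t\cE(t)<+\infty$ almost surely.

We may assume that \eqref{eq:meas} holds and $\eta_n\to0$ almost everywhere. Fix a point
$(\omega,t)$ where this is so and $u_n\to u$, and consider any subsequence along which
$\hB(x_n)+\|\xi_n\|_*$ is bounded. By \eqref{eq:bdmeas} and Fatou's lemma, such
subsequences exist at almost every point. By compactness, $x_n\to u$ in $X$ along the
subsequence, and every weak cluster point of $\xi_n$ belongs to $B(u)$. Thus $u\in D(B)$
and, with $\sigma:=G(\cdot,u)$,
\begin{equation}\label{eq:conv}
x_n\to u\ \text{in }X\,,\qquad\cE_n\to\cE\,,\qquad
F(\cdot,x_n)\to F(\cdot,u)\,,\qquad\sigma_n\to\sigma
\end{equation}
along the subsequence. In other words, for each $R$ the differences in \eqref{eq:conv},
multiplied by the indicator of $\{\hB(x_n)+\|\xi_n\|_*\le R\}$, vanish almost everywhere
in the limit. By \eqref{eq:bdmeas}, the convergences \eqref{eq:conv} hold in measure.
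After a further extraction they hold almost everywhere in $\Omega_T$.

Where $\sup_t\cE_n$ and $\sup_t\cE$ are at most $R$, we have
$\|\sigma_n-\sigma\|_2^2\le4k_R$. Hence $\sigma_n\to\sigma$ in probability in
$L^2(0,T;\cL^2(U,H))$. By \cite[Lem.~2.1]{DGT}, this and the convergence $W_n\to W$ imply
that $\int_0^\cdot\sigma_n\,\d W_n\to\int_0^\cdot\sigma\,\d W$ in probability in
$L^2(0,T;H)$. Passing to the limit in \eqref{eq:scheme}, we obtain
\begin{equation}\label{eq:limit}
u(t)=u_0+\int_0^tw\,\d s+\int_0^tG(s,u)\,\d W\qquad\forall\,t\in[0,T]\,,\quad\P\text{-a.s.}
\end{equation}
We set $\xi:=F(\cdot,u)-v$. It remains to prove that $\xi\in B(u)$ and $v\in A(w)$.

\subsection{Identification of the nonlinearities}
\label{ssec:A}
We use the following form of a classical lower semicontinuity principle, see
\cite{Balder}. We include a proof, since we do not want to assume any measurability of
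the integrand.

\begin{lem}\label{lem:lsc}
Let $\mathcal Z$ be a separable reflexive space. Let $z_n\wto z$ in
$L^1(\Omega_T;\mathcal Z)$ be uniformly integrable, and let $r_n\ge-M$ be bounded in
$L^1(\Omega_T)$. Suppose that for a.e.~$\varpi\in\Omega_T$ there is a convex lower
semicontinuous $\Phi_\varpi:\mathcal Z\to(-\infty,+\infty]$ such that
\[
\liminf_jr_{n_j}(\varpi)\ge\Phi_\varpi(\bar z)\qquad
\text{for every subsequence with }z_{n_j}(\varpi)\wto\bar z\,.
\]
Then there are a subsequence and $r\in L^1(\Omega_T)$ such that
$r\ge\max\{\Phi(z),-M\}$ almost everywhere, and
$\liminf_n\int\theta_nr_n\ge\int\theta r$ whenever $0\le\theta_n\le1$ and
$\theta_n\to\theta$ almost everywhere.
\end{lem}

\begin{proof}
We may take $M=0$. Let $\one_{n,m}$ be the indicator of $\{\|z_n\|+r_n\le m\}$. Along a
subsequence, $\one_{n,m}(1,z_n,r_n)\wto(c^m,z^m,r^m)$ in $L^2$ for every $m\in\mathbb N$.
As $m\to\infty$, Chebyshev's inequality and uniform integrability give
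$(c^m,z^m)\to(1,z)$ in $L^1$, while $r^m$ increases to some $r\in L^1$. The last assertion
follows from $r_n\ge\one_{n,m}r_n$.

By Mazur's lemma, for almost every $\varpi$ and every $m$, the triple
$(c^m,z^m,r^m)(\varpi)$ lies in the closed convex hull of each tail of the sequence
$\one_{n,m}(1,z_n,r_n)(\varpi)$. Let $c+\ip{z^*}{\cdot}$ be a continuous affine minorant
of $\Phi_\varpi$. Since balls are weakly compact, the hypothesis yields
$\liminf_n\one_{n,m}(r_n-c-\ip{z^*}{z_n})\ge0$ at $\varpi$. Therefore
$r^m\ge c\,c^m+\ip{z^*}{z^m}$ at $\varpi$. Let $m\to\infty$ along a subsequence that
converges almost everywhere, and take the supremum over the minorants.
\end{proof}

\begin{rem}\label{rem:affine}
If the graph of $A$ is convex, a martingale solution exists without {\bf I2}. Indeed, apply
Lemma~\ref{lem:lsc} with $\ip{v_n}{w_n}$ in place of $r_n$. As $\Phi$ take the function
$f_A$ below on the closed convex set $\{(w',v')\in A:F(\cdot,u)-v'\in B(u)\}$, and
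$+\infty$ elsewhere. By \eqref{eq:conv} the hypothesis holds, and we obtain $v\in A(w)$,
$\xi\in B(u)$, and $\ip vw\in L^1(\Omega_T)$.
\end{rem}

We return to the general case. The Fitzpatrick function
\[
f_A(w',v'):=\sup_{(\bar w,\bar v)\in A}\big\{\ip{v'}{\bar w}+\ip{\bar v}{w'}-\ip{\bar v}{\bar w}\big\}
\]
is convex and lower semicontinuous. By maximal monotonicity,
$f_A(w',v')\ge\ip{v'}{w'}$, with equality if and only if $v'\in A(w')$ \cite{Fitz}.

\smallskip
{\sc Step 1: a lower bound for the dissipation.}
For almost every $(\omega,t)$ define
\[
\Phi(w',v'):=\mu\Big(f_A(w',v')-\ip{F(t,u)}{w'}-\gamma\big(t,u,F(t,u)-v'\big)+k\cE\Big)
\]
if $F(t,u)-v'\in B(u)$, and $\Phi(w',v'):=+\infty$ otherwise. This function is convex by
Lemma~\ref{lem:Gamma}(ii) and lower semicontinuous by {\bf I2}. If
$(w_n,v_n)\wto(w',v')$ along a subsequence at $(\omega,t)$, then
$(x_n,\xi_n)\to_B(u,F(t,u)-v')$ along it, by \eqref{eq:conv} and $\eta_n\to0$. Since
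$\ip{v_n}{w_n}=f_A(w_n,v_n)$ for large $n$, Assumption {\bf I2} gives
$\liminf r_n\ge\Phi(w',v')$. Lemma~\ref{lem:lsc} now provides $r\in L^1(\Omega_T)$ with
$r\ge-M$ and $r\ge\Phi(w,v)$. In particular $\xi\in B(u)$ almost everywhere. Writing
$\gamma$ for $\gamma(\cdot,u,\xi)$, we have
\begin{equation}\label{eq:rlower}
r+\mu\big(\ip\xi w+\gamma-k\cE\big)\ge\mu\big(f_A(w,v)-\ip vw\big)\ge0\,.
\end{equation}
We replace $r$ by its conditional expectation given the progressive $\sigma$-algebra of
$\Omega_T$. This preserves $r\ge-M$, inequality \eqref{eq:rlower}, and the integrals of
$r$ against bounded progressively measurable functions.

\smallskip
{\sc Step 2: a supermartingale.}
Let $Y(t):=(\mu\cE)(t)+\int_0^tr\,\d s$. Let $\mathcal T$ be the set of times $s$ such
that $\cE_n(s)\to\cE(s)$ almost surely and $\cF_s$ is the completion of $\cF_s^0$. This
set has full measure. Indeed, the second condition fails for at most countably many $s$,
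because $L^2(\cF_T^0)$ is separable.

Let $s\in\mathcal T\cup\{0\}$ and $t>s$. In \eqref{eq:en} take $\tau=t$ and
$\theta=\varphi(\mathbf y_n|_{[0,s]})\psi(\cE_n(s))$, where $\varphi$ and $\psi$ are
continuous with values in $[0,1]$ and $\psi$ has compact support. The right-hand side
converges by dominated convergence. On the left we use \eqref{eq:lscE}, Fatou's lemma,
and Lemma~\ref{lem:lsc}. For $s=0$ we obtain $\E Y(t)\le Y(0)$, and hence
$\sup_t\E\cE(t)\le M$. Letting then $\psi\nearrow1$, we get $\E[Y(t)|\cF_s]\le Y(s)$ for
all $s\in\mathcal T$ and $t>s$.

The paths of $Y$ are lower semicontinuous and bounded below by a constant. Approximate a
stopping time $\tau$ from above by stopping times with finitely many values in
$\mathcal T\cup\{T\}$. Discrete optional stopping and Fatou's lemma give
\begin{equation}\label{eq:super}
\E Y(\tau)\le Y(0)\,,\qquad
\E\big[Y(\tau)-Y(s\wedge\tau)\,\big|\,\cF_s\big]\le0\quad\forall\,s\in\mathcal T\,.
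\end{equation}

\smallskip
{\sc Step 3: differentiation.}
Fix $R>0$. Let $\tau:=T\wedge\inf\{t:\int_0^t\|\sigma\|_2^2\ge R\}$, let $\theta$ be the
indicator of $\{t<\tau,\ \cE+\|\xi\|_*\le R\}$, and let $t_h:=(t+h)\wedge\tau$. A convex
function with bounded sublevels grows at least linearly, so $\|u\|\le M\cE$. By
\eqref{eq:limit} and \eqref{eq:super}, the integral
$\int_{t\wedge\tau}^{t_h}\sigma\,\d W$ therefore belongs to $L^1(\Omega;X)$. Its
conditional expectation given $\cF_t$ vanishes in $H$, hence in $X$. Consequently,
\[
\E\,\theta(t)\ip{\xi(t)}{u(t_h)-u(t)}=\E\,\theta(t)\Big\langle\xi(t),\int_t^{t_h}w\,\d s\Big\rangle\,.
\]
On $\{\theta=1\}$, the subgradient inequality and \eqref{eq:rho} give
\[
\cE(t_h)-\cE(t)\ge\ip{\xi(t)}{u(t_h)-u(t)}+h\rho_h(t)\one_{\{t+h<\tau\}}\,.
\]
Use \eqref{eq:super} with $s=t$ and the stopping time $t_h$, divide by $h$, and integrate
in $t$. As $\mu(t_h)\ge\mu(t+h)$, we find
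\begin{align*}
0&\ge\E\int_0^T\theta\Big[\frac{\Delta_h\mu}{h}\cE
+\mu(t+h)\Big\langle\xi,\frac1h\int_t^{t_h}w\,\d s\Big\rangle+\frac1h\int_t^{t_h}r\,\d s\Big]\d t\\
&\quad+\E\int_0^T\theta\,\mu(t+h)\one_{\{t+h<\tau\}}\,\rho_h\,\d t\,.
\end{align*}
The first line converges as $h\searrow0$, because $\theta\cE$ and $\theta\xi$ are bounded
and $k,w,r$ are integrable. Lemma~\ref{lem:lower} applies to the second line. Hence
\[
\E\int_0^T\theta\Big[r+\mu\big(\ip\xi w+\gamma-k\cE\big)\Big]\d t\le0\,.
\]
Since $\theta\nearrow1$ as $R\to\infty$, both inequalities in \eqref{eq:rlower} are
equalities. That is,
\begin{equation}\label{eq:ident}
v\in A(w)\,,\qquad r=\mu\big(k\cE-\ip\xi w-\gamma\big)\qquad\text{a.e.~in }\Omega_T\,.
\end{equation}
By \eqref{eq:coerc} we have $r\ge\frac14\mu\ip vw$, so $\ip vw\in L^1(\Omega_T)$. Thus
$(u,w,v,\xi)$ is a martingale solution.

\subsection{The energy balance}
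By \eqref{eq:Fbound} and {\bf I1}, the processes $\|\xi\|_*$ and $\gamma$ are integrable.
By \eqref{eq:ident}, so are $\ip\xi w$ and $\ip{F(\cdot,u)}{w}$. For a stopping time
$\tau$, an integration by parts based on \eqref{eq:ident} shows that
\[
\cE(\tau)-\cE(0)-\int_0^\tau\big(\ip\xi w+\gamma\big)\d s
=Y(\tau)-Y(0)+\int_0^T\big(Y(\tau)-Y(s\wedge\tau)\big)\frac{k(s)}{\mu(s)}\,\d s\,.
\]
The right-hand side has nonpositive mean by \eqref{eq:super}. This is \eqref{eq:ineq}.

Under the additional assumptions of Theorem~\ref{thm1}, the processes $w$, $v$, and
$F(\cdot,u)$ belong to $L^2(\Omega_T;H)$ by \eqref{eq:q}, and hence so does $\xi$. The
process $\Lambda$ of Proposition~\ref{prop:ito} is then nondecreasing, with
$\Lambda(0)=0$. For $\tau_m:=T\wedge\inf\{t:\int_0^t|\xi|^2\|\sigma\|_2^2\ge m\}$,
inequality \eqref{eq:ineq} says that $\E\Lambda(\tau_m)\le0$. Almost surely $\tau_m=T$ for
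large $m$, so $\Lambda\equiv0$. This is \eqref{eq:equality}.

In particular, $\cE$ is continuous. Stop it at the first time $\tau$ at which it reaches a
given level. The Burkholder--Davis--Gundy inequality yields
\[
\E\sup_{[0,\tau]}\cE\le M+M\,\E\Big[\sup_{[0,\tau]}\cE^{1/2}\,\|\xi\|_{L^2(0,T;H)}\Big]
\le M+\frac12\E\sup_{[0,\tau]}\cE\,,
\]
with constants independent of the level. Hence $\E\sup_t\cE(t)<+\infty$, and the proof of
Theorem~\ref{thm1} is complete.

\section{Nonexistence without semicontinuity}
\label{sec:proof2}

Both counterexamples imitate the equation $\dot m=1-2\cdot\one_{\{m>0\}}$, $m(0)=0$, which
has no solution; see \cite{Filippov} for equations of this kind. A coordinate $m$ of the
state is not affected by the noise directly, and it increases as long as $m\le0$. For
$m>0$, the noise produces oscillations that are very small in the state but of order one
in the force. Through the nonlinearity of $A$, they push $m$ back.

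Let $I_j:=[4^{-j},2\cdot4^{-j}]$ for $j\ge1$. Fix $\vartheta\in C_c^\infty((\frac34,3);[0,1])$
with $\vartheta=1$ on $[1,2]$. The functions $\vartheta(4^j\,\cdot)$ have disjoint supports
and equal $1$ on $I_j$.

\begin{lem}\label{lem:trap}
Let $\tau$ be a stopping time, $c>0$, and $\delta_j>0$ with $16^j\delta_j\to0$. Let $m$ be
an absolutely continuous adapted process with $m(0)=0$, and let $D\ge0$ be a process. For
each $j$, let $\d y_j=b_j\,\d t+\sigma_j\,\d W$ be a real It\^o process such that, almost
everywhere on $\{t<\tau,\ m\in I_j\}$,
\begin{equation}\label{eq:trap}
\sigma_j^2=\delta_j\,,\qquad|b_j|+\min\{|y_j|/\delta_j,1\}\le D\,,\qquad
\dot m\le c\big(\tfrac12-D\big)\,.
\end{equation}
Then $m\le0$ on $[0,\tau]$ almost surely.
\end{lem}

\begin{proof}
By localization we may assume that $\int_0^\tau|\dot m|\le R$. Take
$\phi\in C^1_c((1,2);[0,1])$ with $\int\phi=1/2$. Set $\phi_j:=\phi(4^j\,\cdot)$ and
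$\Phi_j(r):=\int_0^r\phi_j$. The process
\[
\Phi_j(m)+c\,\delta_j\phi_j(m)\cos(y_j/\delta_j)
\]
starts from zero. Up to time $\tau$ it has a bounded diffusion coefficient, and its drift is
\[
\phi_j(m)\Big[\dot m-c\,b_j\sin(y_j/\delta_j)-\frac c2\cos(y_j/\delta_j)\Big]
+c\,\delta_j\phi_j'(m)\,\dot m\cos(y_j/\delta_j)\,.
\]
Since $\frac12(1-\cos r)\le\min\{|r|,1\}$, the first term is nonpositive by
\eqref{eq:trap}. Hence
\[
\E\Phi_j(m(t\wedge\tau))\le c\,\delta_j\big(1+4^jR\max|\phi'|\big)\,.
\]
Now $\Phi_j\ge0$, and $\Phi_j=4^{-j}/2$ on $[2\cdot4^{-j},\infty)$. We deduce that
$\P(m(t\wedge\tau)\ge2\cdot4^{-j})=O(16^j\delta_j)$, and we let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}(i)}
If $\alpha$ is affine, existence follows from Remark~\ref{rem:affine}. Suppose that
$S:=\alpha^{-1}$ is not affine.

\smallskip
{\sc Step 1: choice of the forces.}
There is $r_1$ such that $1$, $S$, and $S(\cdot+r_1)$ are linearly independent. Otherwise
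each translate of $S$ would have the form $c_1S+c_2$. Then $c_1=1$, because $S$ is
unbounded and has bounded increments, and $S$ would be affine.

Hence, for some compact interval $J$, the injective arc $J\ni r\mapsto(S(r),S(r+r_1))$ is
not contained in a line. Its convex hull has at least three exposed points, so one of them
comes from an interior point of $J$. We thus find $f_1,f_2,p_1,p_2\in\R$ and $\eps>0$ such
that
\[
\psi(\ell):=p_1S(f_1-\eps\ell)+p_2S(f_2-\eps\ell)
\]
attains its maximum over $[-1,1]$ only at $\ell=0$. Put
$C_0:=4\eps\operatorname{Lip}(S)+\sqrt2$. By compactness there is $c>0$ such that
\begin{equation}\label{eq:psi}
\psi(\ell)-\psi(0)\le c\big(\tfrac14-C_0|\ell|\big)\qquad\forall\,\ell\in[-1,1]\,.
\end{equation}
As $S$ is onto, we can complete $f=(f_1,\dots,f_5)$ so that
\begin{equation}\label{eq:forces}
S(f_1)+S(f_2)+S(f_3)=0\,,\qquad\psi(0)+S(f_4)=c/4\,,\qquad S(f_5)=0\,.
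\end{equation}

\smallskip
{\sc Step 2: the data.}
In $\R^5$ let $\mathbf n:=(1,1,1,0,0)$, $\mathbf p:=(p_1,p_2,0,1,0)$, and
$\mathbf g:=(0,0,0,0,1)$. Let $a_j:=32^{-j}$ and $a(r):=\sum_ja_j\vartheta(4^jr)$, so that
$a\in C^2_b(\R)$. Take $\eta\in C_c^\infty(\R)$ with $\eta(r)=r$ on $[-1,1]$, and define
\[
\Psi(u):=\big(\mathbf n\cdot u-a(\mathbf p\cdot u)\eta(u_5),\ a(\mathbf p\cdot u)^2\big)\in\R^2\,,
\qquad\Theta(u):=\eps|\Psi(u)|+\frac K2|u|^2\,.
\]
The map $\Psi$ has bounded second derivatives, and $|\Psi|=\max_{|e|\le1}e\cdot\Psi$. For
large $K$, the function $\Theta$ is therefore convex, and
\[
\partial\Theta(u)=\big\{Ku+\eps D\Psi(u)^\top e\ :\ |e|\le1\,,\ e\cdot\Psi(u)=|\Psi(u)|\big\}\,.
\]
On each line parallel to $\mathbf g$ the value of $a$ is constant. If $a=0$ there, then
$|\Psi|$ is constant on the line. If $a>0$, then $|\Psi|$ is smooth on the line, with
second derivative at most $|\eta'|^2+a|\eta''|$.

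Identify $\R^5$ with the functions in $H$ that are constant on each fifth of $(0,1)$. Let
$\hB:=\Theta/5$ on this subspace and $\hB:=+\infty$ elsewhere. Let $F(u):=Ku+f$,
$G:=\mathbf g$, and $u_0:=0$. Assumptions {\bf B}, {\bf F}, and {\bf G} hold. Taking
$\zeta_n=Z_G$ in \eqref{eq:Gamma} and using the bound on the second derivative, we see that
$\gamma$ is bounded.

\smallskip
{\sc Step 3: the contradiction.}
For any martingale solution, the processes $u$, $w$, $v=\alpha(w)$, and $\xi=F(u)-v$ take
values in $\R^5$. Thus $w_i=S(v_i)$ and $v\in Ku+f-\partial\Theta(u)$. Let $\tau>0$ be the
minimum of $T$ and the exit time of $u_5$ from $(-1,1)$. Put
\[
m:=\mathbf p\cdot u\,,\qquad y_j:=(\mathbf n-a_j\mathbf g)\cdot u\,,\qquad\delta_j:=a_j^2\,.
\]
The process $m$ is absolutely continuous, and $\sigma_j=-a_j$. On $\{t<\tau,\ m\in I_j\}$
we have $a=a_j$ and $a'=0$, so that
\[
v=f-\eps\ell\,(\mathbf n-a_j\mathbf g)\,,\qquad\ell=y_j\big(y_j^2+\delta_j^2\big)^{-1/2}\,.
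\]
By \eqref{eq:forces}, the drift $b_j=(\mathbf n-a_j\mathbf g)\cdot w$ vanishes when
$\ell=0$, and hence $|b_j|\le4\eps\operatorname{Lip}(S)|\ell|$. Moreover,
$\min\{|y_j|/\delta_j,1\}\le\sqrt2|\ell|$ and $\dot m=\psi(\ell)+S(f_4)$. By \eqref{eq:psi}
and \eqref{eq:forces}, condition \eqref{eq:trap} holds with $D:=C_0|v_1-f_1|/\eps$, which
equals $C_0|\ell|$ on this set. Lemma~\ref{lem:trap} gives $m\le0$ on $[0,\tau]$.

It follows that $a=a'=0$ along the solution. Thus $v=f-\eps\ell\,\mathbf n$ with
$\ell\in\operatorname{sign}(y)$, where $y:=\mathbf n\cdot u$. By \eqref{eq:forces}, the
derivative $\dot y=\sum_{i\le3}S(f_i-\eps\ell)$ has the same sign as $-\ell$. Hence
$y\dot y\le0$, so $y\equiv0$, and then $\ell=0$ almost everywhere. But this gives
$\dot m=c/4>0$ on $(0,\tau)$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm2}(ii)}
Here $S(r)=\alpha^{-1}(r)=r-\kappa|r|$. Set $f:=\kappa/20$, $\omega_j:=8^j\pi$,
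$\varphi_j(x):=\sqrt2\cos(\omega_jx)$, and
\[
G(u):=\sum_{j\ge1}\vartheta\Big(4^j\int_0^1u\,\d x\Big)\frac{\varphi_j}{\omega_j}\,.
\]
The map $G$ is Lipschitz on $H$, because $\sum_j4^j/\omega_j<+\infty$. At most one term is
nonzero, so $\|G(u)\|_V^2\le2$. Since $Q_s=\frac12\|\cdot\|_V^2$ for all $s$,
\eqref{eq:twosided} gives $\gamma=\frac12\|G(u)\|_V^2\le1$. Note also that
$GG^*D^2\hB$ is a multiple of the projection onto some $\varphi_j$, with trace norm at most
$2$. Thus its continuity is the only hypothesis of \cite{SS} that fails.

Suppose that there is a martingale solution. Then $w=S(f+u_{xx})$, where $u_{xx}$ has zero
mean and belongs to $L^2(0,T;H)$ almost surely. Let
\[
m:=\int_0^1u\,\d x\,,\qquad y_j:=(u,\varphi_j)\,,\qquad\delta_j:=\omega_j^{-2}\,,\qquad
D:=5\|u_{xx}\|_{L^1}\,.
\]
As $G(u)$ has zero mean, $m$ is absolutely continuous, and
\[
\dot m=f-\kappa\|f+u_{xx}\|_{L^1}\le2f-\kappa\|u_{xx}\|_{L^1}=\tfrac\kappa5\big(\tfrac12-D\big)\,.
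\]
We have $b_j=(S(f+u_{xx})-S(f),\varphi_j)$ and $y_j/\delta_j=-(u_{xx},\varphi_j)$, so
\[
|b_j|+|y_j|/\delta_j\le3\sqrt2\,\|u_{xx}\|_{L^1}\le D\,.
\]
Finally, $\sigma_j=1/\omega_j$ on $\{m\in I_j\}$. Lemma~\ref{lem:trap} yields $m\le0$, and
therefore $G(u)\equiv0$. The deterministic chain rule \cite[Lem.~3.3]{Brezis} now gives
\[
\frac12\frac{\d}{\d t}|u_x|^2=-\big(u_{xx},S(f+u_{xx})-S(f)\big)\le0\,.
\]
Hence $u_x\equiv0$ and $\dot m=S(f)>0$, a contradiction. \qed

\section{Applications}
\label{sec:appl}

In each case below, $\gamma$ is computed from the two bounds \eqref{eq:twosided}.

\subsection{Smooth energies}
Let $X=H$, let $V$ be a separable reflexive space embedded densely and compactly in $H$,
and let $p\ge2$. The hypotheses of \cite[Thm.~2.1]{SS} include the following ones.
\begin{itemize}
\item $A$ is maximal monotone and satisfies \eqref{eq:q} with $q=2$, and $u_0\in V$.
\item $\hB:H\to[0,+\infty]$ is convex and lower semicontinuous, with $\hB(0)=0$. It is
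finite and twice G\^ateaux differentiable on $V$, and $D^2\hB:V\to\cL(V,V^*)$ is continuous
for the weak operator topology. Moreover, $D(B)\subset V$ and
$(\xi_1-\xi_2,x_1-x_2)\ge c_B\|x_1-x_2\|_V^p$ on $B$, with $c_B>0$.
\item $F$ and $G$ are measurable, and continuous in $x\in V$ with values in $H$ and in
$\cL^2(U,H)$. They satisfy $|F(t,x)|^2\le k(t)+C\|x\|_V^p$ and
$\|G(t,x)\|_2^2\le C(1+\|x\|_V^p)$.
\item $G(t,x)\in\cL(U,V)$, and $G(t,x)G(t,x)^*D^2\hB(x)$ extends to a trace-class operator
$L(t,x)$ on $H$. In the trace norm, $L(t,\cdot)$ is continuous on $V$ and bounded by
$k(t)+C\|x\|_V^p$.
\end{itemize}

\begin{prop}\label{prop:smooth}
Under these conditions $\gamma(t,x,\xi)=\frac12\Tr L(t,x)$, and all the assumptions of
Theorem~\emph{\ref{thm1}} hold, including the additional ones. In particular,
Theorem~\emph{\ref{thm1}} contains \cite[Thm.~2.1]{SS}.
\end{prop}

\begin{proof}
Let $(x,\xi)\in B$, $y\in H$, and $x_r:=x+\lambda\xi+ry$. The identity in
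Lemma~\ref{lem:Gamma}(iii), which does not use compactness, and the strong monotonicity of
$B$ give
\[
Q_1(y)\ge Q_{1,\lambda}(y)=\int_0^1(B_\lambda x_r-\xi,y)\,\d r
\ge c_B\int_0^1\|J_\lambda x_r-x\|_V^p\,\frac{\d r}{r}\,.
\]
Extend $\|\cdot\|_V$ by $+\infty$ to $H$. Since $J_\lambda x_r\to x+ry$ in $H$ as
$\lambda\searrow0$, Fatou's lemma yields
\begin{equation}\label{eq:unif}
Q_1(y)\ge\frac{c_B}{p}\|y\|_V^p\,.
\end{equation}
For $x=\xi=0$ this reads $\hB\ge\frac{c_B}p\|\cdot\|_V^p$, so {\bf B} holds. By strong
monotonicity, $(x_n,\xi_n)\to_B(x,\xi)$ implies $x_n\to x$ in $V$. All the other assumptions
therefore follow once the formula for $\gamma$ is proved.

Fix $t$, and write $\cH_x(y,z):=\ip{D^2\hB(x)y}{z}$, $C_x:=G(t,x)G(t,x)^*$, and
$L_x:=L(t,x)$. The restrictions of $\hB$ to finite-dimensional subspaces of $V$ are of class
$C^2$, so $\cH_x$ is symmetric and nonnegative. By the definition of $L$,
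\begin{equation}\label{eq:L}
(L_xy,h)=\cH_x(y,C_xh)\qquad\forall\,y\in V\,,\ h\in H\,.
\end{equation}
Choose the basis $(e_j)_j$ so that $G(t,x)e_j=s_jf_j$, where the $f_j$ with $s_j>0$ are
orthonormal in $H$. The sums below run over these indices. By \eqref{eq:L}, the range of
$L_x$ is orthogonal to $\ker C_x$, and so
\[
\Tr L_x=\sum_j(L_xf_j,f_j)=\sum_j\cH_x(s_jf_j,s_jf_j)\,.
\]
Taylor's formula and the upper bound in \eqref{eq:twosided} give $\gamma\le\frac12\Tr L_x$.

For the lower bound, \eqref{eq:L} and the positivity of $\cH$ imply
\[
\cH_{x'}(y,y)\ge\big(L_{x'}(2y-C_{x'}h),h\big)\qquad\forall\,x',y\in V\,,\ h\in H\,.
\]
Let $\eps_n\searrow0$ and $y_n\to z$ in $H$, with $Q_{\eps_n}(y_n)$ bounded. Then
$\eps_ny_n\to0$ in $V$ by \eqref{eq:unif}, and
$Q_{\eps_n}(y_n)=\int_0^1(1-r)\cH_{x+r\eps_ny_n}(y_n,y_n)\,\d r$. By the continuity of $L$
and $G$,
\[
Q_0(z)\ge\tfrac12\big(L_x(2z-C_xh),h\big)\qquad\forall\,z,h\in H\,.
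\]
Take $z=\sum_j\nu_js_jf_j$ and $h=\sum_{j\le N}\nu_jf_j/s_j$, and average. We obtain
$\gamma\ge\frac12\sum_{j\le N}(L_xf_j,f_j)$, and we let $N\to\infty$.
\end{proof}

\subsection{Total variation and obstacles}
\label{ssec:tv}
Let $\OO\subset\R^d$ be a bounded Lipschitz domain. With natural boundary conditions,
consider
\begin{equation}\label{eq:tv}
\begin{cases}
\alpha(\partial_tu^d)-\operatorname{div}\Big(a_1\dfrac{Du}{|Du|}+a_2D\beta(\nabla u)\Big)
+\partial I_{[-1,1]}(u)\ni f(u)\,,\\[2mm]
\d u=\partial_tu^d\,\d t+\sum_jg_j(u)\,\d W_j\,,\qquad u(0)=u_0\,.
\end{cases}
\end{equation}
Here $\alpha$ is a maximal monotone graph in $\R\times\R$ satisfying \eqref{eq:q} for some
$q\in(1,\infty)$, and $a_1,a_2\ge0$ are not both zero. The function
$\beta\in C^2(\R^d)$ is nonnegative, and for some $p\in(1,\infty)$
\[
c(1+|\zeta|)^{p-2}I\le D^2\beta(\zeta)\le C(1+|\zeta|)^{p-2}I\,.
\]
Finally, $f\in C^0([-1,1])$, $g_j\in C^1([-1,1])$, $g_j(\pm1)=0$, and
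$\sum_j\|g_j\|_{C^1}^2<+\infty$. We take $X=L^q(\OO)$, with $H=L^2(\OO)$ if $q\ge2$ and
$H=H^{-d}(\OO)$ otherwise. The energy is
\[
\hB(u):=a_1|Du|(\OO)+a_2\int_\OO\beta(\nabla u)\,\d x
\]
if $|u|\le1$ and $u\in BV(\OO)$, with $u\in W^{1,p}(\OO)$ when $a_2>0$. Otherwise
$\hB(u):=+\infty$.

\begin{cor}\label{cor:tv}
If $\hB(u_0)<+\infty$, problem \eqref{eq:tv} has a martingale solution as in
Theorem~\emph{\ref{thm1}}, with
\begin{equation}\label{eq:gammatv}
\gamma=\frac{a_2}2\sum_j\int_\OO g_j'(u)^2\,D^2\beta(\nabla u)\nabla u\cdot\nabla u\,\d x\,.
\end{equation}
For $q=2$, the solution satisfies the energy equality \eqref{eq:equality}.
\end{cor}

\begin{proof}
Assumptions {\bf A}, {\bf B}, {\bf F}, and {\bf G} are immediate. For fixed $N$ and small
$s$, we have $u+s\zeta^N=\phi(u)$, where $\phi$ is an increasing $C^1$ diffeomorphism of
$[-1,1]$ with $\Eg\phi'=1$. By the coarea formula,
$|D\phi(u)|(\OO)=\int_{-1}^1\phi'(r)\operatorname{Per}(\{u>r\};\OO)\,\d r$, which has mean
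$|Du|(\OO)$. Thus the total variation and the constraint do not contribute to
$\Eg Q_s(\zeta^N)$. A Taylor expansion of $\beta$ gives ``$\le$'' in \eqref{eq:gammatv}. If
$a_2=0$, then $\gamma=0$ and we are done.

Let $a_2>0$. Bounding $\ip\xi y$ by the directional derivative of $\hB$, and using the
convexity of the total variation, we get
\begin{equation}\label{eq:Qbeta}
Q_s(y)\ge a_2\int_\OO\int_0^1(1-r)D^2\beta(\nabla u+rs\nabla y)\nabla y\cdot\nabla y\,\d r\,\d x\,.
\end{equation}
Let $s_n\searrow0$ and $y_n\to z$ in $H$, with $Q_{s_n}(y_n)$ bounded. The inner integral in
\eqref{eq:Qbeta} is at least $c|\nabla y_n|^{\min\{p,2\}}$ where
$|\nabla y_n|\ge1+|\nabla u|$. Hence $\nabla y_n\wto\nabla z$ in $L^{\min\{p,2\}}$, and
$s_n\nabla y_n\to0$ in measure. By Egorov's theorem and weak lower semicontinuity,
\[
Q_0(z)\ge\frac{a_2}2\int_\OO D^2\beta(\nabla u)\nabla z\cdot\nabla z\,\d x\,.
\]
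Averaging over $z=\sum_j\nu_jg_j(u)$ proves \eqref{eq:gammatv}.

The integrand in \eqref{eq:gammatv}, summed over $j$, is at most $C(1+\beta(\nabla u))$,
which gives {\bf I1}. If $(u_n,\xi_n)\to_B(u,\xi)$, then $\hB(u_n)\to\hB(u)$. Both terms of
$\hB$ are lower semicontinuous, so $\int\beta(\nabla u_n)\to\int\beta(\nabla u)$. As
$\nabla u_n\wto\nabla u$ in $L^p$, strict convexity gives $\nabla u_n\to\nabla u$ in measure,
and then $\beta(\nabla u_n)\to\beta(\nabla u)$ in $L^1$. Vitali's theorem yields {\bf I2}.
\end{proof}

\subsection{The degenerate $p$-Laplacian}
Finally, let $d\ge2$, $p>2$, $X=H=L^2(\OO)$, $V=W_0^{1,p}(\OO)$, and
$\hB(u)=\int_\OO\beta(\nabla u)\,\d x$ on $V$, with $\beta=|\cdot|^p/p$. This is the model
energy of \cite{SS}. Already for a single additive noise $g\,\d W$, the trace-class condition
on $L$ requires $\operatorname{div}(D^2\beta(\nabla u)\nabla g)\in H$ for every $u\in V$. No
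such condition is needed here.

\begin{cor}
Let $A$ be maximal monotone and satisfy \eqref{eq:q} with $q=2$. Let $u_0\in V$, and let
$F:V\to H$ be continuous with $|F(u)|^2\le C(1+\|u\|_V^p)$. Let $G(u)e_j=g_j(u)$, where the
maps $g_j:V\to V$ are continuous, $\|g_j(u)\|_V\le c_j(1+\|u\|_V)$, and $\sum_jc_j^2<+\infty$.
Then \eqref{eq:main} has a martingale solution satisfying \eqref{eq:equality}, with
\[
\gamma=\frac12\sum_j\int_\OO D^2\beta(\nabla u)\nabla g_j(u)\cdot\nabla g_j(u)\,\d x\,.
\]
\end{cor}

\begin{proof}
The stated expression is continuous on $V$ and bounded by $C(1+\|u\|_V^p)$. By Taylor's
formula it is an upper bound for $\gamma$, so only the lower bound needs proof. Note that
$\sum_j\nu_jg_j(u)\in V$ almost surely, because $V$ has type $2$.

Let $u\in D(B)$, so that $\operatorname{div}(|\nabla u|^{p-2}\nabla u)\in L^2(\OO)$. By
{\sc Cianchi \& Maz'ya} \cite[Thm.~2.1]{CM}, this implies
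$|\nabla u|^{p-2}\nabla u\in W^{1,2}_{\rm loc}(\OO)$. Hence
$\varrho:=\min\{|\nabla u|^{p-1},1\}\in W^{1,2}_{\rm loc}(\OO)$. Let $s_n\searrow0$ and
$y_n\to z$ in $H$, with $z\in V$ and $Q_{s_n}(y_n)$ bounded. We have
\[
Q_s(y)\ge c\int_\OO|\nabla u|^{p-2}|\nabla y|^2\,\d x\ge c\int_\OO\varrho^2|\nabla y|^2\,\d x\,.
\]
Thus $\varrho\nabla y_n=\nabla(\varrho y_n)-y_n\nabla\varrho$ is bounded in $L^2$, and it
converges to $\varrho\nabla z$ in the sense of distributions. So $\nabla y_n\wto\nabla z$ in
$L^2(\{\varrho>\eps\})$ for every $\eps>0$. We argue on this set as in the proof of
Corollary~\ref{cor:tv}, and let $\eps\searrow0$. Since $D^2\beta(0)=0$, we obtain
$Q_0(z)\ge\frac12\int_\OO D^2\beta(\nabla u)\nabla z\cdot\nabla z\,\d x$. The claim follows
from \eqref{eq:twosided}.
\end{proof}

\end{document}
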